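\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Quantum duality in nonlinear B$\wedge$F models: exact equivalence of self-dual and topologically massive Born-Infeld theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when the classical duality between nonlinear self-dual and topologically massive $B\wedge F$ models survives quantization without corrections. For the full Born-Infeld determinant we find an explicit, positive, local and $\hbar$-independent measure for which the two lattice path integrals are equal, at every coupling, volume and cutoff, with sources and dynamical fermions. The same holds for a family of models labelled by a matrix, on which duality acts by transposition. We also find all analytic potentials ${\cal F}(A^2,B^2)$ with a massive vacuum for which such a measure exists to all orders in $\hbar$. They form two four-parameter families, which contain the square-root models and exclude the logarithmic one.
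\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the quantum equivalence of nonlinear self-dual (SD) and topologically massive (TM) $B\wedge F$ models in four dimensions, and above all of their Born-Infeld (BI) versions. Menezes, Nascimento, Ribeiro and Wotzasek \cite{MNRW} constructed the TM partners of SD models with potentials $g(A^2)+h(B^2)$, or $g$ of a linear combination of $A^2$ and $B^2$. Their gauge embedding works on shell, and they left open for which models the equivalence holds after quantization.

The prototype is the three-dimensional duality of Deser and Jackiw \cite{DJ}, which was extended to a BI action in \cite{TK}. The classical theory is by now well understood as a Legendre transformation. In this form it was applied to the D3-brane by Tseytlin \cite{Ts}, to the D4-brane by Aganagic, Park, Popescu and Schwarz \cite{APPS}, and to massive BI forms by Ferrara and Sagnotti \cite{FS}.

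Less is known at the quantum level. For quadratic actions the duality has been studied with matter \cite{Maluf} and on curved backgrounds \cite{KT,CL}. For massless BI theory there is a formal phase-space argument, based on spatially nonlocal transformations \cite{LR}. In a covariant path integral the Legendre transform of the Lagrangian must be replaced by the Fourier transform of its exponential \cite{Q}. The two differ by an infinite series in $\hbar\,\delta^4(0)$. Dimensional regularization discards this series, but a nonperturbative definition of the theory has to keep it. The exact dual of a simple action is then, in general, a nonelementary function of the fields and of $\hbar$.

When a Fourier transform is given exactly by its saddle point is a question studied by Etingof, Kazhdan and Polishchuk \cite{EKP} for rational phases, and by Kontsevich and Odesskii \cite{KO} for general phases at the level of formal series. The latter is the closest mathematical work to ours. Our notion of perturbative exactness is their one-loop exactness, and their examples include quadrics and Kummer surfaces. The square root of a single quadratic form is a quadric, and the quartic surfaces behind our two-variable formulas may be degenerate Kummer surfaces, so we claim no priority for those cases. To our knowledge, the three results listed below are new.

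We use Euclidean signature and dimensionless fields. The two models are
\begin{align}
{\cal L}_{SD}&=\beta^2\Big[V(A,B)+\frac{i}{2m}B_{\mu\nu}\tilde F_{\mu\nu}\Big],\label{SD}\\
{\cal L}_{TM}&=\beta^2\Big[V^*(h,\tilde F)-\frac{im}{2}B_{\mu\nu}\tilde F_{\mu\nu}\Big],\label{TM}
\end{align}
where $F=dA$, $H=dB$, $\tilde F_{\mu\nu}=\frac12\epsilon_{\mu\nu\rho\sigma}F_{\rho\sigma}$ and $h_\mu=\frac16\epsilon_{\mu\nu\rho\sigma}H_{\nu\rho\sigma}$. We ask whether there are local, $\hbar$-independent measures for which the path integrals of (\ref{SD}) and of its \emph{classical} dual (\ref{TM}) agree, vacuum energy included. The answers are as follows.

\begin{enumerate}
\item They agree nonperturbatively, on every finite periodic lattice, for the full BI pair
\begin{align}
V&=\sqrt{\det(\delta_{\mu\nu}+B_{\mu\nu}+A_\mu A_\nu)}-1,\label{VBI}\\
V^*&=\sqrt{1+\tfrac12F_{\mu\nu}F_{\mu\nu}+\tfrac16H_{\mu\nu\rho}H_{\mu\nu\rho}+\big(\tfrac14F_{\mu\nu}\tilde F_{\mu\nu}\big)^2+(F_{\mu\nu}h_\nu)^2}-1 .\label{VBId}
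\end{align}
The measure is (\ref{muBI}) on both sides.
\item They agree nonperturbatively for a family $V_c$ labelled by any matrix $c$ with nonnegative entries, and $V_c^*=V_{c^T}$. This family includes the massive BI theory of \cite{FS}.
\item An analytic potential $V(A^2,B^2)$ with a massive vacuum has this property to all orders in $\hbar$ if and only if it belongs to one of the families (\ref{famI}) and (\ref{famII}).
\end{enumerate}

Section II sets up the quantum duality map and proves the third statement, with examples at the end. Section III proves the first two and then adds fermionic matter. Section IV discusses the scope of the results.

\section{Generalized Quantum Embedding}

Collect the fields at a point into $X=(A_\mu,B_{\mu<\nu})\in{\mathbb R}^{10}$, and write
\be
|X|^2=p+q,\qquad p=A_\mu A_\mu,\qquad q=\tfrac12B_{\mu\nu}B_{\mu\nu}.
\ee
We work on a finite periodic lattice of spacing $\ell$, with one such vector $\Phi_n$ at each site $n$. The scalar product is $(\Phi,\Psi)=\sum_n\Phi_n\cdot\Psi_n$, and the loop expansion is in inverse powers of $\kappa=\beta^2\ell^4/\hbar$. Define $F$ with forward differences and $H$ with backward differences, and put
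\be
K\Phi=\frac1m\,(h,\tilde F).
\ee
Summation by parts gives $\sum_nA_\mu h_\mu=\frac12\sum_nB_{\mu\nu}\tilde F_{\mu\nu}$, so $K$ is real and symmetric. Its kernel consists of the pure gauge and constant configurations. It anticommutes with $(A,B)\to(-A,B)$, so its nonzero eigenvalues come in opposite pairs.

The classical map follows from a master action of the kind used in \cite{DJ},
\be
\sum_nV(\Phi_n)-i(\Phi,K\Psi)-\frac i2(\Psi,K\Psi).
\ee
The equation of $\Psi$ is $K\Psi=-K\Phi$ and leads to (\ref{SD}). Eliminating $\Phi$ instead leads to (\ref{TM}) for the gauge potentials $\Psi/m$, with
\be
V^*(Y)=\mathop{\rm stat}_X\,\big[V(X)-iX\cdot Y\big].\label{Leg}
\ee

To quantize we choose a local measure $\mu(X)\,d^{10}X$ that does not depend on $\kappa$. On ${\mathbb R}^N$ we use the conventions
\be
[dX]=\Big(\frac{\kappa}{2\pi}\Big)^{N/2}d^NX,\qquad \hat w(Y)=\int[dX]\,e^{i\kappa X\cdot Y}w(X).
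\ee
Suppose that $w=\mu e^{-\kappa V}$ is a Schwartz function, and define
\begin{align}
{\cal Z}_{SD}[J]&=\int\prod_n[d\Phi_n]\,w(\Phi_n)\;e^{-\frac{i\kappa}2(\Phi,K\Phi)+i\kappa(J,\Phi)},\label{ZSD}\\
{\cal Z}_{TM}[J]&=|{\det}'K|^{1/2}\int_{(\ker K)^\perp}[d\Psi]\;e^{\frac{i\kappa}2(\Psi,K\Psi)}\prod_n\hat w\big((K\Psi)_n+J_n\big).\label{ZTM}
\end{align}
The prime omits zero modes. The integrand of (\ref{ZTM}) is gauge invariant, and the restriction to $(\ker K)^\perp$ is the Landau gauge with constant modes removed. Both integrals converge absolutely.

The two are equal, by the following regulated form of the standard argument \cite{Q}. Insert $e^{-\kappa\varepsilon(\Psi,\Psi)/2}$ in (\ref{ZTM}), write each $\hat w$ as an integral over $\Phi_n$, and integrate over $\Psi$ first. A mode of $K$ with eigenvalue $\nu\ne0$, along which $\Phi$ has component $f$, contributes
\be
\Big(\frac{|\nu|}{\varepsilon-i\nu}\Big)^{1/2}\exp\Big[-\frac{\kappa\nu^2f^2}{2(\varepsilon-i\nu)}\Big]\;\longrightarrow\;e^{\frac{i\pi}4{\rm sgn}\,\nu}\,e^{-\frac{i\kappa}2\nu f^2}\qquad(\varepsilon\to0^+).
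\ee
The left side has modulus at most one, so dominated convergence applies. The constant phases cancel in pairs, and
\be
{\cal Z}_{TM}[J]={\cal Z}_{SD}[J].\label{equal}
\ee
The same computation shows that inserting $e^{i\kappa(J',K\Psi)}$ in (\ref{ZTM}) amounts to inserting $e^{-i\kappa(J',K\Phi)-\frac{i\kappa}2(J',KJ')}$ in (\ref{ZSD}). Thus all correlators of $F$ and $H$ are mapped as well.

The remaining question is whether (\ref{ZTM}) is the path integral of (\ref{TM}). This requires
\be
\widehat{\mu\,e^{-\kappa V}}=\mu^*e^{-\kappa V^*},\qquad \mu^*\ \text{and}\ V^*\ \text{independent of}\ \kappa.\label{exact}
\ee
We call the duality \emph{exact} if (\ref{exact}) holds on all of ${\mathbb R}^{10}$ for every $\kappa>0$.

There is a weaker notion that needs no convergence at large fields. Let $V=\frac12|X|^2+O(X^4)$ and $\mu=1+O(X^2)$ be even and analytic near the origin. For a polynomial $P$, let $\langle P\rangle$ be the saddle-point series in $1/\kappa$ of $\int[dX]\,P\mu e^{-\kappa V}$ about $X=0$. The duality is \emph{perturbatively exact} if (\ref{exact}) holds with its left side read as the formal series $\sum_d(i\kappa)^d\langle(X\cdot Y)^d\rangle/d!$. The tree approximation then identifies $V^*$ with (\ref{Leg}).

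Perturbative exactness is equivalent to the condition
\be
\langle P\rangle\ \text{is a polynomial in }1/\kappa\text{ of degree at most }\deg P,\ \text{for every }P.\label{crit}
\ee
Indeed, the Taylor coefficients of $\mu^*e^{-\kappa V^*}$ are polynomials in $\kappa$, which gives (\ref{crit}). Conversely, (\ref{crit}) implies that $\langle1\rangle=1$ and that a connected $d$-point function has degree at most $d$ in $1/\kappa$. A connected graph with $d$ legs is $O(\kappa^{1-d})$, so only the powers $\kappa^{1-d}$ and $\kappa^{-d}$ occur. Hence $\ln\hat w$ is affine in $\kappa$, which is (\ref{exact}).

By the analytic Morse lemma, $\int d^{10}X\,P\mu\,\delta(V-t)$ is $t^4$ times a convergent power series for small $t>0$. Its term $t^{4+j}$ produces the term $\kappa^{-j}$ of $\langle P\rangle$. So (\ref{crit}) can also be written as
\be
t^{-4}\int d^{10}X\,P\mu\,\delta(V-t)\ \text{is a polynomial in }t\text{ of degree at most }\deg P.\label{crit2}
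\ee

We now solve this condition for $V=V(p,q)$, the general class of potentials proposed in \cite{MNRW}. It is linear in $\mu$, so we may average $\mu$ over $O(4)\times O(6)$ and assume $\mu=\mu(p,q)$. It is then enough to test $P=p^iq^j$, and $d^{10}X\propto pq^2\,dp\,dq$.

The solutions are best given in parametric form. Put
\be
V=t=\tfrac12(z_1+z_2),\qquad z=\tfrac12(z_1-z_2).
\ee
The first family has four real parameters $c_{ij}$:
\be
p=z_1(1+c_{11}z_1+c_{12}z_2),\qquad q=z_2(1+c_{21}z_1+c_{22}z_2).\label{famI}
\ee
The second has four real parameters $g,k,\alpha,\lambda$:
\be
\begin{gathered}
p+q=2t+2gt^2-kz_1z_2,\qquad \tfrac12(p-q)=\alpha z_1z_2+z\sqrt D,\\
D=(1+gt)^2+\lambda z_1z_2 .
\end{gathered}\label{famII}
\ee
For $\lambda=0$ it reduces to (\ref{famI}) with $c_{11}=c_{22}=g/2$ and $c_{12}-c_{21}=2\alpha$. In both families $p/z_1$ and $q/z_2$ are analytic and equal to one at the origin, so the equations define an analytic $V(p,q)$.

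Let us check that these are solutions. For (\ref{famI}) choose $\mu\,pq^2dp\,dq=z_1z_2^2\,dz_1dz_2$. Since $p^iq^j$ is a polynomial of degree at most $2(i+j)$ in $z_1,z_2$, condition (\ref{crit2}) holds. For (\ref{famII}) choose
\be
\mu\,pq^2dp\,dq\propto(t^2-z^2)\Big[t-\frac{z(1+gt)}{\sqrt D}\Big]dt\,dz .
\ee
The bracket vanishes at $z=t$ and has linear part $z_2$, so $\mu$ is analytic and nonzero at the origin. We can write $p^iq^j=U+z\sqrt D\,W$, where $U$ and $W$ are polynomials in $(t,z)$, even in $z$, of degrees at most $2(i+j)$ and $2(i+j)-2$. The part of the integrand even in $z$ is the polynomial $(t^2-z^2)[tU-z^2(1+gt)W]$. Integrating it over $|z|\le t$ gives (\ref{crit2}).

Next we show that there are no other solutions. Assume (\ref{crit2}), use $t=V$ and $y=\frac12(p-q)$ as local coordinates, and define
\be
\eta=p+q-2t,\qquad \phi=y/t,\qquad \xi=\eta/t^2=\sum_{j\ge0}t^j\xi_j(\phi).
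\ee
The function $\eta(t,y)$ starts at second order, so $\xi_j$ is a polynomial of degree at most $j+2$. Let $E_t$ be the normalized average over the level set $V=t$. Its density in $\phi$ is analytic in $t$, and at $t=0$ it is proportional to $(1+\phi)(1-\phi)^2$ on $[-1,1]$.

By (\ref{crit2}), $E_t[y^i\eta^j]$ is a polynomial in $t$ of degree at most $2i+2j$. It is also $O(t^{i+2j})$. Hence $E_t[\phi^i\xi^j]$ is a polynomial of degree at most $i$. Since $\xi$ is bounded, polynomial approximation gives
\be
E_t[\phi^if(\xi)]\ \text{is a polynomial in }t\text{ of degree at most }i\label{key}
\ee
for every continuous $f$. In particular, the distribution of $\xi$ does not depend on $t$. There are three cases, according to the quadratic polynomial $\xi_0$.

\emph{(a) $\xi_0$ is constant.} The distribution of $\xi$ is then concentrated at one point, so $p+q=2t+\xi_0t^2$. This is the potential (\ref{famI}) with all $c_{ij}=\xi_0/4$.

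\emph{(b) $\xi_0(1)\neq\xi_0(-1)$.} There is an interval of values $\zeta\in(-1,1)$ on which $\xi_0'\ne0$ and for which, at small $t$, the equation $\xi(t,\phi)=\xi_0(\zeta)$ has just one solution $\phi$ on the level set. By (\ref{key}) with $i=0$, the density of $\zeta$ on this interval is independent of $t$. By (\ref{key}) with $i=1$, the solution is then affine in $t$, say $\phi=\zeta+t\theta(\zeta)$. Expanding $\xi(t,\zeta+t\theta)=\xi_0(\zeta)$ to second order gives
\be
\xi_1=-\theta\,\xi_0',\qquad \xi_2=\tfrac12\big(\theta^2\xi_0'\big)'.
\ee
So $\theta$ is rational, and $\theta^2\xi_0'$ is a polynomial of degree at most five. As $\xi_0'$ is nonzero and at most linear, $\theta$ has no poles and has degree at most two.

With $z=t\zeta$, the functions $y-z=t^2\theta(z/t)$ and $\eta=t^2\xi_0(z/t)$ are therefore quadratic forms in $(t,z)$. So are $p-z_1$ and $q-z_2$, where $z_{1,2}=t\pm z$. The $t$-independence of the density of $\zeta$ reads
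\be
\mu\,pq^2\,\frac{\partial(p,q)}{\partial(z_1,z_2)}=z_1z_2^2 .
\ee
These relations hold in an open sector, and hence near the origin by analyticity. Unique factorization of convergent power series now shows that $z_1$ divides $p$ and $z_2$ divides $q$. This is (\ref{famI}).

\emph{(c) $\xi_0=\xi_*+k\phi^2$ with $k\neq0$.} For small $t$ the function $\xi(t,\cdot)$ has a single nondegenerate extremum, at an analytic position $\phi_*(t)$. The extremal value is an endpoint of the support of the distribution of $\xi$, so it equals $\xi_*$. Thus $\eta-\xi_*t^2$ has a double zero along $y=t\phi_*(t)$, and
\be
\eta=\xi_*t^2+kz^2
\ee
for an analytic coordinate $z$ with linear part $y$. Put $\zeta=z/t$, so that $\xi=\xi_*+k\zeta^2$.

The level set is an interval $\zeta_-\le\zeta\le\zeta_+$, with $p=0$ at $\zeta_-$ and $q=0$ at $\zeta_+$. The density $\sigma_t(\zeta)$ continues analytically to $|\zeta|\le2$ and vanishes there only at $\zeta_\pm$. Since the distribution of $|\zeta|$ is independent of $t$, we have
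\be
\max(\zeta_+,-\zeta_-)=1,\qquad \sigma_t(\zeta)+\sigma_t(-\zeta)\propto1-\zeta^2 .
\ee
By the first relation $\sigma_t$ vanishes at one of the points $\pm1$, and by the second it vanishes at both. Hence $\zeta_\pm=\pm1$.

Write $y=y_e+z\,y_o$, with $y_e$ and $y_o$ even in $z$. At fixed $|\zeta|\in(0,1)$ the variable $\phi$ takes two values $\phi_\pm(t)=y_e/t\pm|\zeta|y_o$, with nonzero probabilities $\pi_\pm(t)$. By (\ref{key}), $M_i=\pi_+\phi_+^i+\pi_-\phi_-^i$ is a polynomial in $t$ of degree at most $i$. The recursion
\be
M_{i+2}=(\phi_++\phi_-)M_{i+1}-\phi_+\phi_-M_i
\ee
for $i=0,1$ has nonzero determinant, because $M_0M_2>M_1^2$. It shows that $\phi_++\phi_-$ and $\phi_+\phi_-$ are rational in $t$. So $\phi_\pm$ and $\pi_\pm$ are algebraic functions, and they obey
\be
\pi_\pm(\phi_\pm-\phi_\mp)\,\phi_\pm^i=M_{i+1}-\phi_\mp M_i .
\ee
Comparing orders of poles as $i\to\infty$, we see that $\phi_\pm$ have no pole at finite complex $t$ and grow at most linearly at infinity. Therefore $\phi_++\phi_-$ and $(\phi_+-\phi_-)^2$ are polynomials of degrees at most one and two. This holds for every $|\zeta|\in(0,1)$, so
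\be
y_e=\alpha t^2+\alpha'z^2,\qquad D\equiv y_o^2=1+d_1t+d_2t^2+d_3z^2 .
\ee
Finally, put $2g=\xi_*+k$. The conditions $p=0$ at $z=-t$ and $q=0$ at $z=t$ read $\sqrt D\,|_{z^2=t^2}=1+gt\pm(\alpha+\alpha')t$. They force $\alpha'=-\alpha$ and $D=(1+gt)^2+\lambda(t^2-z^2)$, which is (\ref{famII}).

We have proved that \emph{an analytic potential $V(p,q)=\frac12(p+q)+\dots$ admits a measure for which the duality is perturbatively exact if and only if it is of the form (\ref{famI}) or (\ref{famII}).}

As examples, consider the models of \cite{MNRW}. Both families give $p=2t+\gamma t^2$ on the axis $q=0$, for some constant $\gamma$, and similarly on the axis $p=0$. Hence a potential $f_1(p)+f_2(q)$ or $f(p+q)$ can be perturbatively exact only if each function has the form
\be
f(x)=\frac{\sqrt{1+\gamma x}-1}{\gamma},\label{root}
\ee
with the free case $\gamma=0$ included. This is also sufficient, since these potentials are (\ref{famI}) with $c$ diagonal or with all its entries equal. The logarithmic model is $V=-\ln(1-p/2)+q/2$ in our conventions. It has $p=2(1-e^{-t})$ on the axis, so no choice of analytic measure removes the quantum corrections to its dual.

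\section{Born-Infeld Electrodynamics at Finite Coupling}

We turn to identities between convergent integrals. Split ${\mathbb R}^N$ into any number of orthogonal blocks $X_i\in{\mathbb R}^{N_i}$. Lorentz invariant choices for $N=10$ are $(A,B)$ and $(A,B^+,B^-)$, where $B^\pm=\frac12(B\pm\tilde B)$. For a matrix with entries $c_{ij}\ge0$, generalize (\ref{famI}) to the change of variables
\be
X_i=\sqrt{L_i}\,Z_i,\qquad L_i=1+\sum_jc_{ij}z_j,\qquad z_j=|Z_j|^2 .\label{map}
\ee
The $Z_i$ are similar in spirit to the auxiliary tensors of Ivanov and Zupnik \cite{IZ}. With $x_i=|X_i|^2=z_iL_i$, polar coordinates in each block give the Jacobian
\be
\Delta_c=\det\big(L_i\delta_{ij}+c_{ij}z_j\big)\prod_iL_i^{N_i/2-1}.
\ee
In each row of this matrix the diagonal entry exceeds the sum of the others by at least one. By Gershgorin's theorem its eigenvalues have real part at least one, so its determinant is at least one. The map is also proper, since $|X|\ge|Z|$. It is therefore a diffeomorphism of ${\mathbb R}^N$, and we may define
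\be
V_c(X)=\tfrac12|Z|^2,\qquad \mu_c(X)=1/\Delta_c,\qquad w_c=\mu_c\,e^{-\kappa V_c}.
\ee
The measure is thus the flat one in the variables that make the potential quadratic. The function $w_c$ is Schwartz, because $X$, $1/\Delta_c$ and all derivatives of (\ref{map}) grow at most polynomially in $Z$.

To find $\hat w_c$, test it against $G_s=\exp(-\frac\kappa2\sum_is_ix_i)$ with $s_i>0$. Since $\hat G_s=\prod_is_i^{-N_i/2}G_{1/s}$,
\be
\int[dX]\,\hat w_cG_s=\prod_is_i^{-N_i/2}\int[dZ]\exp\Big\{-\frac\kappa2\Big[\sum_i\Big(1+\frac1{s_i}\Big)z_i+\sum_{ij}\frac{z_i}{s_i}c_{ij}z_j\Big]\Big\}.
\ee
The rescaling $Z_i\to\sqrt{s_i}\,Z_i$ removes the prefactor and turns the right side into
\be
\int[dZ]\exp\Big\{-\frac\kappa2\Big[\sum_jz_j+\sum_js_jz_j\Big(1+\sum_ic_{ij}z_i\Big)\Big]\Big\}=\int[dX]\,w_{c^T}G_s .
\ee
Both $\hat w_c$ and $w_{c^T}$ are continuous and depend only on the $x_i$. Uniqueness of the Laplace transform in these variables gives
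\be
\hat w_c=w_{c^T}\qquad\text{for every }\kappa>0.\label{transp}
\ee
Together with (\ref{equal}), this shows that \emph{the SD model with $(V_c,\mu_c)$ is exactly dual to the TM model with $(V_{c^T},\mu_{c^T})$.}

Three cases are worth recording. A single block with $c=1/4$ gives
\be
V=V^*=R-1,\qquad \mu=\mu^*=\frac1R\Big(\frac2{1+R}\Big)^{N/2-1},\qquad R=\sqrt{1+|X|^2}.
\ee
Here $N=4$, $6$ or $10$, according as the square root contains $A$, $B$ or both. These are the square-root models of \cite{MNRW}, taken with the standard BI sign $\gamma>0$ in (\ref{root}).

Next take the blocks $(A,B)$, with $c_{12}=\gamma$ the only nonzero entry. Then
\be
2V=q+\frac p{1+\gamma q},\quad \mu=\frac1{(1+\gamma q)^2};\qquad 2V^*=p+\frac q{1+\gamma p},\quad \mu^*=\frac1{(1+\gamma p)^3}.
\ee
In this case (\ref{transp}) can be checked by two successive Gaussian integrations.

Finally take $(A,B^+,B^-)$, with $c_{+-}=c_{-+}=1/2$ the only nonzero entries. Then
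\be
\det(1+B)=1+x_++x_-+\tfrac14(x_+-x_-)^2=\big(1+\tfrac12z_++\tfrac12z_-\big)^2,
\ee
so that
\be
V=\tfrac12A_\mu A_\mu+\sqrt{\det(1+B)}-1,\qquad V^*=\tfrac1{12}H_{\mu\nu\rho}H_{\mu\nu\rho}+\sqrt{\det(1+F)}-1 .
\ee
The TM side is the massive BI theory of \cite{FS}, including its $(F\tilde F)^2$ term.

Equation (\ref{transp}) also gives the duals of all the models found in Section II. Each coefficient of its perturbative expansion is a polynomial in $c$, so it holds perturbatively for every real $c$. This covers the sign $\gamma<0$ used in \cite{MNRW}.

In the family (\ref{famII}), $k=0$ gives the square root again, so let $k\ne0$. By Fourier inversion $V^*$ is perturbatively exact, and by (\ref{Leg}) it has the same quartic term as $V$. It therefore belongs to (\ref{famII}) with the same $g$ and $k$. Through sixth order in the fields $V$ does not depend on $\lambda$, so (\ref{transp}) gives $\alpha\to-\alpha$. The parameter $\lambda$ first appears in the eighth-order term $\frac12k\lambda y^2pq$, which passes unchanged to $V^*$ because $i^8=1$. Duality thus acts as $(g,k,\alpha,\lambda)\to(g,k,-\alpha,\lambda)$.

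We come now to the full determinant (\ref{VBI}). It depends on the relative orientation of $A$ and $B$, so it is not of the form $V_c$. Regard $X$ as an element of $so(5)$, with $X_{\mu\nu}=B_{\mu\nu}$ and $X_{\mu5}=A_\mu$. Its eigenvalues are $0,\pm ia,\pm ib$, and $|X|^2=a^2+b^2$. Put $r_a=\sqrt{1+a^2}$ and $r_b=\sqrt{1+b^2}$, and now let $R=r_ar_b$. Then
\begin{align}
R^2&=\det(1+X)=\det(\delta_{\mu\nu}+B_{\mu\nu}+A_\mu A_\nu)\nonumber\\
&=1+|X|^2+\big(\tfrac14B_{\mu\nu}\tilde B_{\mu\nu}\big)^2+(\tilde B_{\mu\nu}A_\nu)^2 .
\end{align}
So (\ref{VBI}) is $R(A,B)-1$, and (\ref{VBId}) is $R(h,\tilde F)-1$. Classically this is the Legendre transformation that dualizes the D4-brane \cite{APPS}. We take the measure
\be
\mu_{BI}=\frac2{r_ar_b(r_a+r_b)}=\frac2{R\sqrt{2+2R+|X|^2}} .\label{muBI}
\ee
The second form, with $R\ge\sqrt{1+|X|^2}$, shows that $w_{BI}=\mu_{BI}e^{-\kappa(R-1)}$ is a positive Schwartz function.

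We use a theorem of Harish-Chandra \cite{HC}. Let $w$ be an invariant Schwartz function on a compact semisimple Lie algebra, and let $\Pi$ be the product of the positive roots. Then, on a Cartan subalgebra, $\Pi\hat w$ equals a constant independent of $w$ times the Fourier transform of $\Pi w$ over that subalgebra. For $so(5)$ we have $\Pi=ab(a^2-b^2)$. This polynomial is harmonic of degree four, so the Gaussian fixes the constant to be $i^{-4}=1$.

Since $a^2-b^2=r_a^2-r_b^2$,
\be
\Pi\,w_{BI}=2e^{\kappa}(u_b-u_a),\qquad u_a=\frac{ab}{r_a}e^{-\kappa r_ar_b},\qquad u_b=\frac{ab}{r_b}e^{-\kappa r_ar_b}.\label{split}
\ee
Each term is a superposition of Gaussians. The integral $\int_0^\infty ds\,s^{-1/2}e^{-\rho s-\tau/s}=\sqrt{\pi/\rho}\;e^{-2\sqrt{\rho\tau}}$ gives
\be
u_a=\int_0^\infty ds\,\sqrt{\frac\kappa{2\pi s}}\;e^{-\frac\kappa2(s+1/s)}\;ab\,e^{-\frac\kappa2(sa^2+b^2/s)},
\ee
and $u_b$ is the same with $a$ and $b$ exchanged. The one-dimensional transforms are
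\be
a\,e^{-\kappa sa^2/2}\mapsto is^{-3/2}a\,e^{-\kappa a^2/2s},\qquad b\,e^{-\kappa b^2/2s}\mapsto is^{3/2}b\,e^{-\kappa sb^2/2}.
\ee
The powers of $s$ cancel, and all the integrals converge absolutely. Hence $\hat u_a=-u_b$ and $\hat u_b=-u_a$, so (\ref{split}) is its own two-dimensional transform. It follows that $\hat w_{BI}=w_{BI}$ wherever $\Pi\neq0$, and by continuity
\be
\int[dX]\,e^{i\kappa X\cdot Y}\mu_{BI}(X)\,e^{-\kappa\sqrt{\det(1+X)}}=\mu_{BI}(Y)\,e^{-\kappa\sqrt{\det(1+Y)}}\label{main}
\ee
for all $Y\in so(5)$ and all $\kappa>0$. By (\ref{equal}), \emph{the Born-Infeld models (\ref{VBI}) and (\ref{VBId}), with measure factors $\mu_{BI}(A,B)$ and $\mu_{BI}(h,\tilde F)$, have equal generating functionals for every $\beta$, $m$, $\hbar$, lattice spacing and volume.}

As a check, expand (\ref{main}) at $Y=0$. We have $R-1=\frac12|X|^2+\frac12a^2b^2-\frac18|X|^4+\dots$ and $\mu_{BI}=1-\frac34|X|^2+\dots$. The Gaussian averages of $|X|^2$, $|X|^4$ and $a^2b^2$ are $10/\kappa$, $120/\kappa^2$ and $15/\kappa^2$. The quartic vertices contribute $+15/(2\kappa)$ and the measure contributes $-15/(2\kappa)$, so the first correction cancels.

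It remains to include dynamical fermions. Couple them minimally to the SD fields by taking
\be
J=\big(e_1\,\bar\psi\gamma_\mu\psi,\;e_2\,\bar\psi[\gamma_\mu,\gamma_\nu]\psi\big)
\ee
in (\ref{ZSD}), with any lattice Dirac action. Both sides of (\ref{equal}) are smooth in $J$, and the bilinears are nilpotent. The identity therefore holds term by term in a finite Taylor expansion, and it survives the Berezin integral. In every exact model the dual weight at a site is
\be
\mu^*(Y+J)\,e^{-\kappa V^*(Y+J)},\qquad Y=(h,\tilde F).
\ee
The quadratic part of $V^*(Y+J)$ contains the magnetic coupling $Y\cdot J$ and the Thirring term $\frac12|J|^2$, both found classically in \cite{MNRW}. Their nonlinear completion is thus exact, provided the argument of the measure is shifted in the same way.

\section{Conclusions}

We have turned the on-shell equivalence of the self-dual and topologically massive Born-Infeld $B\wedge F$ models into an identity between regulated path integrals. It holds for the full determinant and for the matrix family (\ref{map}), with sources and fermions, and the whole quantum correction to the duality map is one explicit local measure factor. Among analytic potentials depending on $A^2$ and $B^2$, exactly two four-parameter families have this property to all orders. Within the separable and single-argument classes of \cite{MNRW}, the square root is the only nonlinear survivor.

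The results have the following limits. The gauge fields are noncompact and the background is flat, so the topological effects of \cite{CL} are not addressed. The identities hold at each cutoff, so any limit that exists on one side exists on the other, but we do not construct a continuum limit of these nonrenormalizable theories. The classification assumes an analytic massive vacuum, which leaves out pure powers and the singular logarithm $\ln A^2$. It also requires the vacuum energies to match, and we have not classified the weaker version of (\ref{exact}) with an arbitrary $\kappa$-dependent prefactor. For negative entries of $c$, and for the general member of (\ref{famII}), exactness has been proved only to all orders in perturbation theory.

\end{document}
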